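# A Bakry–Émery Criterion for Nonreversible Langevin Samplers and Optimal Perturbations for Non-Gaussian Targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Langevin samplers with drift $-A\nabla V$, where the constant matrix $A$ need not be symmetric and the noise may be degenerate. We prove that if $\nabla^2V\succeq S\succ0$, then the dynamics converges in $L^2$ with prefactor $2$ and at a rate $\Lambda$ determined by the numerical range of $S^{-1/2}A^{-1}S^{-1/2}$. The same constant bounds the asymptotic variance of every observable. The estimates are dimension-free and require no upper bound on the Hessian. Gaussian targets are the slowest up to a factor $2$, and exactly so for a doubled system. We then solve the problem of optimal skew-symmetric perturbation for this class of targets, in the minimax sense. A perturbation of norm $\mu$ can multiply the guaranteed rate by $1+\mu^2$ and by no more, until the rate reaches a quarter of the median eigenvalue of $S$. With no constraint on the norm, the optimal rate is, up to universal constants, the geometric mean of the upper half of the spectrum of $S$.

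## 1. Introduction and Motivation

Many computations in Bayesian statistics and statistical mechanics reduce to an average $\pi(f)=\int f\,d\pi$, where $\pi\propto e^{-V}$ is a probability density on $\mathbb R^d$ and $d$ is large. Markov chain Monte Carlo methods estimate it by the time average
$$\pi_T(f)=\frac1T\int_0^Tf(X_t)\,dt$$
along a process that is ergodic for $\pi$. The bias of this estimator is controlled by the rate of convergence to equilibrium, and its fluctuations by the asymptotic variance.

A well-known way to improve both is to break detailed balance. For a skew-symmetric matrix $J$, the *nonreversible overdamped Langevin dynamics* is
$$dX_t=-(I+J)\nabla V(X_t)\,dt+\sqrt2\,dW_t.\tag{1.1}$$
Duncan, Nüsken and Pavliotis [DNP17] carried this idea to phase space. With unit mass, their *perturbed underdamped Langevin dynamics* is
$$\begin{aligned}dq_t&=p_t\,dt-\mu J_1\nabla V(q_t)\,dt,\\ dp_t&=-\nabla V(q_t)\,dt-(\Gamma+\nu J_2)p_t\,dt+\sqrt{2\Gamma}\,dW_t,\end{aligned}\tag{1.2}$$
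where $\Gamma\succ0$ and $J_1,J_2$ are skew-symmetric. Both are instances of
$$dX_t=-A\nabla V(X_t)\,dt+\sqrt{2D}\,dW_t,\qquad A=D+J,\quad D=D^T\succeq0,\quad J=-J^T.\tag{1.3}$$
In the case of (1.2), the potential in (1.3) is the Hamiltonian $V(q)+\frac12|p|^2$.

For Gaussian targets these processes are linear and well understood. If $V(x)=\frac12x^TSx$, the best $J$ raises the rate of (1.1) from the smallest eigenvalue of $S$ to the arithmetic mean $\operatorname{Tr}S/d$ [HHS93, LNP13]. Degenerate noise is treated in [AE14, GM16]. The asymptotic variance is optimised in [DLP16] for (1.1) and in [DNP17] for (1.2).

Much less is known for other targets. The perturbation in (1.1) never does harm [HHS05, RS15, DLP16]. Its effect in the limit of large strength is described by eigenfunctions of the added flow [CKRZ08, FHPS10], which are rarely accessible. There are nonsymmetric curvature and contraction criteria [ACJ08, FL20, Mon23], but they are pointwise conditions involving $J\nabla^2V$, which a lower bound on the Hessian does not control. In practice the perturbation is designed for a Gaussian approximation and then tested numerically. This is the approach of [DNP17], which lists the non-Gaussian analysis as its first open problem, and of the recent works [ZMSZ26, LPV26].

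The main exception is the unperturbed underdamped dynamics. For convex potentials it achieves a square-root speed-up without any upper bound on the Hessian [CLW23, FLL26, Lu26]; see also [EL26]. These proofs, like the method of [DMS15], use the product structure of position and momentum, which (1.3) does not have in general.

Our aim is to obtain for all of (1.3) what the Bakry–Émery criterion gives in the reversible case: a sharp rate from the single assumption $\nabla^2V\succeq S$. We show that this rate is
$$\Lambda(A,S)=\inf\left\{\operatorname{Re}\frac{y^*Sy}{y^*A^{-1}y}\;:\;y\in\mathbb C^d,\ y^*A^{-1}y\ne0\right\},\tag{1.4}$$
and that the slowest targets are essentially Gaussian (Theorems 1 and 2). The design of a sampler for a whole class of nonlinear problems thus becomes a question about matrices. We answer this question for (1.1), both with and without a constraint on $\|J\|$ (Theorems 3 and 4). To our knowledge, it was not previously known that any $J$ improves on the Bakry–Émery rate uniformly over this class.

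The proof bounds the numerical range of the *inverse* of the generator. We split the flux of the Poisson equation into a gradient part and a divergence-free part. Bochner's identity controls the first. The second is controlled by its analogue for two-forms, in the tradition of Hörmander [Hör65] and Helffer and Sjöstrand [HS94]. A matrix factorisation going back to Ando [And73] makes the two estimates fit together without loss.

Section 2 fixes the setting and the comparison criteria. Section 3 contains the criterion and the core of its proof. Optimal perturbations are constructed in Section 4, and Section 5 returns to (1.2). Section 6 lists open questions. The remaining proofs are in the appendices.

## 2. General Langevin Samplers

### 2.1 Background and Preliminaries

Throughout, $d\ge2$ and $A=D+J$ is invertible. (Otherwise (1.3) has a linear conserved quantity.) For a symmetric matrix $S\succ0$, set
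$$\mathcal V_S=\{V\in C^2(\mathbb R^d):\ \nabla^2V(x)\succeq S\text{ for all }x\}.$$
For $V\in\mathcal V_S$, the solution of (1.3) is non-explosive for $\pi$-almost every initial condition, and $\pi$ is invariant (Appendix A.3). We write $P_t$ for the semigroup on $L^2(\pi)$, and $L^2_0(\pi)$ for the subspace of functions with mean zero.

Functions may be complex-valued. The inner product $\langle f,g\rangle=\int\bar fg\,d\pi$ and its norm $\|\cdot\|$ are extended componentwise to vector and matrix fields. For constant matrices, $\|\cdot\|$ is the operator norm. With $\partial_i^*=-\partial_i+\partial_iV$ and $\nabla^*w=\sum_i\partial_i^*w_i$, the generator is
$$\mathcal L=-\nabla^*A^T\nabla.$$
A linear change of variables $x\mapsto Tx$ replaces $(A,S)$ by $(TAT^T,\,T^{-T}ST^{-1})$.

### 2.2 Comparison Criteria

We use the two criteria of [DNP17]. The *exponential decay rate* $\lambda^*(A,V)$ is the supremum of all $\lambda\geq 0$ such that $\|P_tf\|\le Ce^{-\lambda t}\|f\|$ on $L^2_0(\pi)$ for some $C$. If $\lambda^*>0$, the *asymptotic variance* of a real $f\in L^2_0(\pi)$ is
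$$\sigma_f^2=\int_0^\infty\langle f,P_tf\rangle\,dt=\langle f,(-\mathcal L)^{-1}f\rangle,$$
so that $T\operatorname{Var}\pi_T(f)\to2\sigma_f^2$ in stationarity. We put $\bar\sigma^2(A,V)=\sup_f\sigma_f^2/\|f\|^2$, with $\bar\sigma^2=\infty$ if $\lambda^*=0$.

Suppose that $V(x)=\frac12x^THx$ and that $\theta$ is an eigenvalue of $AH$. A left eigenvector gives a linear function $\ell$ with $\mathcal L\ell=-\theta\ell$. Then $|\ell|^2-\pi(|\ell|^2)$ is an eigenfunction with eigenvalue $-2\operatorname{Re}\theta$. Hence
$$\lambda^*\le\operatorname{Re}\theta,\qquad\bar\sigma^2\ge\frac1{2\operatorname{Re}\theta},\qquad\bar\sigma^2\ge\frac1\theta\ \text{ if }\theta\text{ is real}.\tag{2.1}$$

## 3. A Curvature Criterion for Nonreversible Dynamics

### 3.1 The Criterion and its Sharpness

Substituting $y=A\eta$ in (1.4) gives
$$\Lambda(A,S)=\inf_{\eta^*A\eta\ne0}\frac{(\eta^*D\eta)\,|S^{1/2}A\eta|^2}{|\eta^*A\eta|^2}\ \ge\ 0.\tag{3.1}$$
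Recall that the numerical range of an operator $B$ is the set of values $\langle y,By\rangle$ with $y$ a unit vector. For $\lambda>0$, we have $\Lambda\ge\lambda$ if and only if the numerical range of $S^{-1/2}A^{-1}S^{-1/2}$ lies in the disc
$$\mathbb D_\lambda=\{\zeta\in\mathbb C:\lambda|\zeta|^2\le\operatorname{Re}\zeta\},$$
whose diameter is the segment $[0,1/\lambda]$.

The constant $\Lambda$ is invariant under linear changes of variables and is homogeneous of degree one in $A$. Since discs are convex, its value for a direct sum is the minimum of its values for the summands. If $J=0$, it is the smallest eigenvalue of $DS$, which is the Bakry–Émery constant.

**Theorem 1.** *Let $V\in\mathcal V_S$ and suppose that $\Lambda=\Lambda(A,S)>0$. Then, for every real $f\in L^2_0(\pi)$ and every $t\ge0$,*
$$\|P_tf\|\le2e^{-\Lambda t}\|f\|\qquad\text{and}\qquad\sigma_f^2\le\frac{\|f\|^2}{\Lambda}.\tag{3.2}$$

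The proof is given in Section 3.2. The next result shows that $\Lambda$ is the right constant for both criteria.

**Theorem 2.** *Let $\Lambda=\Lambda(A,S)$.*

*(a) We have*
$$\Lambda\le\inf_{V\in\mathcal V_S}\lambda^*(A,V)\le2\Lambda,\qquad\frac1{4\Lambda}\le\sup_{V\in\mathcal V_S}\bar\sigma^2(A,V)\le\frac1\Lambda.$$
*These bounds remain true if $V$ is restricted to quadratic potentials.*

*(b) For the doubled system on $\mathbb R^{2d}$,*
$$\inf_{V\in\mathcal V_{S\oplus S}}\lambda^*(A\oplus A,V)=\Lambda(A\oplus A,S\oplus S)=\Lambda,$$
*and the infimum over quadratic potentials is the same.*

*Proof.* See Appendix A.4. ∎

By (b), no criterion that is stable under products can give a larger rate than Theorem 1. We can also identify the samplers that admit a positive rate on all of $\mathcal V_S$.

**Proposition 1.** *$\Lambda(A,S)>0$ if and only if $v^TJw=0$ for all $v,w\in\ker D$. In that case $\operatorname{rank}D\ge d/2$.*

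*Proof.* If $v,w\in\ker D$ and $v^TJw\ne0$, take $\eta=v+iw$ in (3.1). Then $\eta^*D\eta=0$ and $\eta^*A\eta=2iv^TJw\neq0$, so $\Lambda=0$.

Conversely, suppose that the condition holds. Then the sesquilinear form of $A$ vanishes on the complexified kernel of $D$. Since $A$ is invertible,
$$|\eta^*A\eta|\le C|\eta|\operatorname{dist}(\eta,\ker D)\le C'|S^{1/2}A\eta|\,(\eta^*D\eta)^{1/2},$$
so $\Lambda>0$. Finally, $A$ maps $\ker D$ injectively into $(\ker D)^\perp$, which gives the bound on the rank. ∎

### 3.2 The Numerical Range of the Inverse Generator

We call the problem *regular* if $D\succ0$ and $V\in\mathcal V_S$ is smooth, with bounded derivatives of every order at least two. In that case $-\mathcal L$ is the operator associated with the continuous coercive form $\langle\nabla\phi,A^T\nabla u\rangle$ on $H^1(\pi)\cap L^2_0(\pi)$ (Appendix A.3). In particular, $\mathcal R=(-\mathcal L)^{-1}$ is bounded on $L^2_0(\pi)$.

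**Proposition 2.** *In the regular case, the numerical range of $\mathcal R$ is contained in $\mathbb D_\Lambda$.*

We need two lemmas, proved in Appendices A.1 and A.2. The first is a real form of Ando's factorisation [And73].

**Lemma 1.** *Let $B$ be real and skew-symmetric, and let $Q\succeq0$ be real and symmetric. Suppose that $|y^*By|^2\le|y|^2\,y^*Qy$ for all $y\in\mathbb C^d$. Then there is a real matrix $E$ with $B=\frac12(E-E^T)$ and $E^TE\preceq Q$.*

By the Poincaré inequality, the gradients of functions in $H^1(\pi)$ form a closed subspace of $L^2(\pi;\mathbb C^d)$. Let $\Pi$ be the orthogonal projection onto it.

**Lemma 2.** *Let $V$ be smooth with bounded Hessian, and suppose that $\nabla^2V\succeq I+E^TE$ for a constant real matrix $E$.*

*(a) If $\psi\in H^1(\pi)$ solves $\nabla^*\nabla\psi=f\in L^2(\pi)$ weakly, then $F=\nabla\psi$ belongs to $H^1(\pi;\mathbb C^d)$ and*
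$$\|F\|^2+\|EF\|^2+\|\nabla F\|^2\le\|f\|^2.$$

*(b) If $z\in L^2(\pi;\mathbb C^d)$ satisfies $\Pi z=0$, then for every $F\in H^1(\pi;\mathbb C^d)$,*
$$|\langle Ez,F\rangle|\le\|z\|\,\|\nabla F\|.$$

The point of (b) is that its constant does not depend on $E$, however large $E$ is.

*Proof of Proposition 2.* By Proposition 1, $\Lambda>0$, and we rescale time so that $\Lambda=1$. The symmetric part $A^{-T}DA^{-1}$ of $A^{-1}$ is positive definite, so we may choose coordinates in which it is the identity. Then $A^{-T}=I+B$ with $B$ skew-symmetric, and $\Lambda=1$ implies
$$|y|^4+|y^*By|^2\le|y|^2\,y^*Sy,\qquad y\in\mathbb C^d.$$
Lemma 1, applied with $Q=S-I$, gives a real matrix $E$ such that
$$B=\tfrac12(E-E^T),\qquad\nabla^2V\succeq S\succeq I+E^TE.$$

Let $f\in L^2_0(\pi)$ and $u=\mathcal Rf$, and consider the flux $Y=A^T\nabla u$. It satisfies $\langle\nabla\phi,Y\rangle=\langle\phi,f\rangle$ for all $\phi\in H^1(\pi)$, and $\nabla u=(I+B)Y$. Taking $\phi=u$ gives
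$$\operatorname{Re}\langle u,f\rangle=\operatorname{Re}\langle(I+B)Y,Y\rangle=\|Y\|^2.\tag{3.3}$$

Write $Y=F+z$ with $F=\Pi Y$. Then $F=\nabla\psi$ with $\nabla^*\nabla\psi=f$, so Lemma 2(a) applies to $F$. Since $\nabla u$ is orthogonal to $z$,
$$\begin{aligned}\langle u,f\rangle&=\langle\nabla u,F\rangle=\langle(I+B)(F+z),F\rangle\\&=\Big(\|F\|^2+i\operatorname{Im}\langle EF,F\rangle\Big)+\tfrac12\Big(\langle Ez,F\rangle-\langle z,EF\rangle\Big).\end{aligned}$$
As $\langle EF,F\rangle=\langle\Pi EF,F\rangle$, the first term has modulus at most
$$\|F\|\big(\|F\|^2+\|\Pi EF\|^2\big)^{1/2}.$$
By Lemma 2(b), the second term has modulus at most
$$\tfrac12\|z\|\big(\|\nabla F\|+\|(I-\Pi)EF\|\big)\le\|z\|\big(\|\nabla F\|^2+\|(I-\Pi)EF\|^2\big)^{1/2}.$$
The Cauchy–Schwarz inequality and Lemma 2(a) now yield
$$|\langle u,f\rangle|^2\le\big(\|F\|^2+\|z\|^2\big)\big(\|F\|^2+\|EF\|^2+\|\nabla F\|^2\big)\le\|Y\|^2\|f\|^2.$$
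Together with (3.3), this says that $\langle f,\mathcal Rf\rangle\in\mathbb D_1$ whenever $\|f\|=1$. ∎

*Proof of Theorem 1.* Assume first that the problem is regular. The variance bound is immediate from Proposition 2.

For the decay estimate we use a theorem of Okubo and Ando [OA75]. It states that a Hilbert space operator whose numerical range lies in the closed unit disc is similar to a contraction, through a similarity of condition number at most $2$. We apply it to $2\Lambda\mathcal R-I$. Von Neumann's inequality then gives
$$\|\varphi(\mathcal R)\|\le2\sup_{\mathbb D_\Lambda}|\varphi|$$
for every rational function $\varphi$ with no pole in $\mathbb D_\Lambda$.

Take $\varphi(\zeta)=(\zeta/(\zeta+h))^k$ with $h>0$, so that $\varphi(\mathcal R)=(I-h\mathcal L)^{-k}$. Since $\operatorname{Re}(1/\zeta)\ge\Lambda$ on $\mathbb D_\Lambda\setminus\{0\}$, we obtain
$$\|(I-h\mathcal L)^{-k}\|\le2(1+h\Lambda)^{-k}\quad\text{on }L^2_0(\pi).$$
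Setting $h=t/k$ and letting $k\to\infty$ proves (3.2). The constants do not depend on the regularity assumptions, which are removed in Appendix A.3. ∎

## 4. Optimal Choices of $J$ for Non-Gaussian Targets

We now specialise to (1.1), where $A=I+J$. Let $\lambda_1\le\dots\le\lambda_d$ be the eigenvalues of $S$, with orthonormal eigenvectors $e_1,\dots,e_d$. Put $m=\lfloor d/2\rfloor$ and $n=d-m$, so that $\lambda_{m+1}$ is the upper median. The reversible dynamics has guaranteed rate $\lambda_1$. Infima and suprema over $V$ are taken over $\mathcal V_S$, and $J$ is always skew-symmetric.

### 4.1 Perturbations of Given Strength

We couple each slow direction to a fast one by means of
$$J_0=\sum_{j=1}^m\big(e_{j+n}e_j^T-e_je_{j+n}^T\big).\tag{4.1}$$
A similar pairing is used in [LPV26] for Stratonovich perturbations with Gaussian targets.

**Theorem 3.** *For every $\mu\ge0$,*
$$\Lambda(I+\mu J_0,S)\ge\min\Big\{(1+\mu^2)\lambda_1,\ \tfrac14\lambda_{m+1}\Big\}.\tag{4.2}$$
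*Every $J$ with $\|J\|\le\mu$ satisfies $\inf_V\lambda^*(I+J,V)\le(1+\mu^2)\lambda_1$. If $(1+\mu^2)\lambda_1\le\lambda_{m+1}/4$, then*
$$\max_{\|J\|\le\mu}\inf_V\lambda^*(I+J,V)=(1+\mu^2)\lambda_1,\qquad\min_{\|J\|\le\mu}\sup_V\bar\sigma^2(I+J,V)=\frac1{(1+\mu^2)\lambda_1},$$
*and both extrema are attained at $J=\mu J_0$.*

*Proof.* See Appendix B.1. ∎

**Remark 1.** The gain is not a rescaling of time. The noise is unchanged, and the length of the drift grows by a factor of at most $\sqrt{1+\mu^2}$, whereas the guaranteed rate grows by the square of this factor.

**Example 1.** A discretised diffusion bridge measure, as in [DNP17, Section 5], has potential $V(x)=\frac12x^TSx+\Psi(x)$, where $-S$ is a positive multiple of the discrete Dirichlet Laplacian. Here $\lambda_{m+1}\ge\operatorname{Tr}S/d\asymp d^2\lambda_1$. With $\mu$ of order $d$, Theorems 1 and 3 give the rate $\frac14\operatorname{Tr}S/d$ for *every* convex $\Psi\in C^2$. This is a quarter of the best rate that any $J$ achieves for $\Psi=0$.

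When only a few directions are slow, the eigenvectors of $S$ need not be known.

**Proposition 3.** *Let $d$ be even and $J^2=-I$. For $1\le k<d$, let $\Theta$ be the orthogonal projection onto $\operatorname{span}(e_1,\dots,e_k)$, and put $\vartheta=\|\Theta J\Theta\|$. Then*
$$\Lambda(I+\mu J,S)\ge\min\left\{\frac{(1+\mu^2)\lambda_1}{1+2\mu^2\vartheta^2},\ \frac{\lambda_{k+1}}8\right\}.$$
*If $k=1$, then $\vartheta=0$ for every such $J$. If $J=UJ_0U^T$ with $U$ a Haar orthogonal matrix, then $\mathbb E\vartheta^2\le k(k-1)/(d-1)$.*

*Proof.* See Appendix B.1. ∎

### 4.2 Large Perturbations

Without a constraint on $J$, the relevant quantity is the geometric mean of the upper half of the spectrum,
$$G=(\lambda_{m+1}\lambda_{m+2}\cdots\lambda_d)^{1/n}.$$

**Theorem 4.** *We have $G/4\le\sup_J\Lambda(I+J,S)\le G$. Consequently,*
$$\frac G4\le\sup_J\inf_V\lambda^*(I+J,V)\le2G,\qquad\frac1{4G}\le\inf_J\sup_V\bar\sigma^2(I+J,V)\le\frac4G.$$
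*The matrices $J^{(\mu)}$ of Algorithm 1 satisfy $\liminf_{\mu\to\infty}\Lambda(I+J^{(\mu)},S)\ge G/4$.*

*Proof.* See Appendix B.2. ∎

**Algorithm 1.** Given $S$ and $\mu>0$:

1. Find an orthonormal basis $g_1,\dots,g_n$ of $\operatorname{span}(e_{m+1},\dots,e_d)$ in which the restriction of $S$ has matrix $G\,LL^T$, with $L$ upper triangular with unit diagonal.
2. Define the $m\times m$ matrix $N$ by $N_{jk}=-\epsilon^{k-j}L_{jk}$ for $j<k$, and $N_{jk}=0$ otherwise. Choose $\epsilon>0$ so small that $G\|N\|^2\le\lambda_1$.
3. Set $\tilde J=\sum_{k=1}^m\epsilon^k(g_ke_k^T-e_kg_k^T)$ and $J^{(\mu)}=\mu S^{-1/2}\tilde JS^{-1/2}$.

Step 1 is the geometric mean decomposition of [JHL05]; the construction is recalled in Appendix B.2. It takes the place of the basis with equal Rayleigh quotients used in [LNP13].

**Example 2.** Let $S=\operatorname{diag}(\varepsilon,\dots,\varepsilon,1)$ with $d\ge3$. For the Gaussian target with precision $S$, the optimal rate exceeds $1/d$ for every $\varepsilon>0$. On the other hand, $G=\varepsilon^{1-1/n}$ tends to zero with $\varepsilon$. The Gaussian optimum therefore cannot be achieved uniformly, even over targets that are more convex than this Gaussian.

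## 5. Perturbed Underdamped Langevin Dynamics

The overdamped limit of (1.2), derived in [DNP17, Section 3.2], is of the form (1.3) with $A=\mu J_1+(\Gamma+\nu J_2)^{-1}$. Theorems 1 and 2 therefore determine its worst-case rate on $\mathcal V_S$ to within a factor $2$, for all values of the parameters.

The dynamics (1.2) itself corresponds to
$$A=\begin{pmatrix}\mu J_1&-I\\I&\Gamma+\nu J_2\end{pmatrix},$$
and its Hamiltonian lies in $\mathcal V_{S\oplus I}$ when $V\in\mathcal V_S$. Here $\ker D$ is the space of positions, so the condition of Proposition 1 holds exactly when $\mu J_1=0$. The two perturbations accordingly behave differently.

**Theorem 5.** *Consider (1.2), with $\lambda_j$ and $m$ as in Section 4.*

*(a) If $\mu J_1=0$, $\Gamma=\gamma I$ and $\|J_2\|\le1$, then (3.2) holds for every $V\in\mathcal V_S$, with $\Lambda$ replaced by $\gamma\lambda_1/(\gamma^2+\nu^2+4\lambda_1)$.*

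*(b) If $\mu J_1\ne0$, then $\inf_{V\in\mathcal V_S}\lambda^*=0$, whatever $\Gamma$, $\nu$ and $J_2$ are.*

*(c) Let $K\ge1$, $\mu=1$ and $\nu=0$. There are $J_1$ and $\Gamma$, depending only on $S$ and $K$, such that*
$$\lambda^*\ge\frac{\sqrt{\lambda_{m+1}}}{700\,K^{3/2}}\qquad\text{for every smooth }V\text{ with }S\preceq\nabla^2V\preceq KS.$$

*Proof.* See Appendix C. ∎

For $\nu=0$ and $\gamma\asymp\sqrt{\lambda_1}$, part (a) recovers the order $\sqrt{\lambda_1}$ of [CLW23] for strongly convex potentials. Part (b) shows that the position perturbation cannot have a uniform rate without an upper bound on the Hessian. Part (c) shows that, given such a bound, it replaces $\lambda_1$ by the median eigenvalue. Its proof is a synchronous coupling of the kind used in [Mon23], and it gives no dimension-free prefactor.

## 6. Outlook and Future Work

We have shown that the convergence of (1.3) on strongly log-concave targets is governed by a numerical range. We used this to determine the minimax skew-symmetric perturbation, exactly for moderate strength and up to universal constants in general.

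Several questions remain. Our estimates are in $L^2(\pi)$, and we do not know whether relative entropy decays at a rate comparable to $\Lambda$. The optimality results concern the worst target in $\mathcal V_S$; we do not identify the best $J$ for a single non-Gaussian target. A version of Theorem 2 under two-sided Hessian bounds would give sharp rates for (1.2) with $\mu J_1\ne0$. Finally, all results are in continuous time. The perturbations of Algorithm 1 are very stiff, and it remains to be seen how much of the gain in Theorem 3 survives discretisation.

## Appendix A. Proofs of Section 3

### A.1 Proof of Lemma 1

By compactness we may replace $Q$ by $Q+\varepsilon I$, so assume that $Q\succ0$. The set
$$\big\{\tfrac12(E-E^T):\ E=UQ^{1/2},\ U\text{ real},\ \|U\|\le1\big\}$$
is compact and convex. By duality between the operator and trace norms, its support function at a real skew-symmetric $Y$ is $\operatorname{Tr}\big[(YQY^T)^{1/2}\big]$. We must show that this is at least $\operatorname{Tr}(Y^TB)$. Setting $Z=iY$, it suffices to prove
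$$\operatorname{Tr}(iBZ)\le\operatorname{Tr}\big[(ZQZ)^{1/2}\big]$$
for every Hermitian $Z$. By continuity we may assume that $Z$ is invertible.

Let $X=(ZQZ)^{1/2}$. Take an orthonormal eigenbasis $(v_k)$ of $X^{-1/2}ZX^{-1/2}$, with eigenvalues $\theta_k$, and put $x_k=X^{1/2}v_k$. Then $Z=\sum_k\theta_kx_kx_k^*$ and $\theta_kx_k=ZX^{-1/2}v_k$. The second identity gives $\theta_k^2\,x_k^*Qx_k=v_k^*Xv_k=|x_k|^2$. By the hypothesis,
$$\operatorname{Tr}(iBZ)\le\sum_k|\theta_k|\,|x_k^*Bx_k|\le\sum_k|\theta_k|\,|x_k|\,(x_k^*Qx_k)^{1/2}=\sum_k|x_k|^2=\operatorname{Tr}X.\qquad∎$$

### A.2 Proof of Lemma 2

Write $H=\nabla^2V$. We use the standard fact that $\Delta_0=\nabla^*\nabla$ is essentially self-adjoint on $C_c^\infty$ [BGL14, Section 3.2]. From $[\partial_i,\partial_k^*]=H_{ik}$ we obtain, for every $w\in C_c^\infty(\mathbb R^d;\mathbb C^d)$,
$$\|\nabla^*w\|^2=\sum_{i,k}\langle\partial_kw_i,\partial_iw_k\rangle+\langle w,Hw\rangle.\tag{A.1}$$

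(a) For $w=\nabla\psi$ with $\psi\in C_c^\infty$, the sum in (A.1) equals $\|\nabla w\|^2$, and the inequality follows. It extends to the domain of $\Delta_0$ because $C_c^\infty$ is a core.

(b) For $v\in C_c^\infty(\mathbb R^d;\mathbb C^d)$, define
$$\omega_{ij}=\partial_iv_j-\partial_jv_i,\qquad z_j=\sum_i\partial_i^*\omega_{ij}.$$
The operators $\partial_i^*$ commute and $\omega$ is skew-symmetric. Hence $\nabla^*z=0$, that is, $\Pi z=0$. The commutation relation also gives
$$(\Delta_0+H)v=\nabla\nabla^*v+z,$$
so that $z=(I-\Pi)(\Delta_0+H)v$. As $H$ is bounded and $H\succeq I$, the operator $\Delta_0+H$ is essentially self-adjoint on $C_c^\infty$ and bounded below by $1$. Its range on $C_c^\infty$ is therefore dense. Thus fields $z$ of the above form are dense in $\ker\Pi$, and it suffices to treat them.

We have $\partial_k\omega_{ij}-\partial_i\omega_{kj}=\partial_j\omega_{ik}$. Taking squared norms and summing over $i,j,k$ gives
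$$\sum_{i,j,k}\langle\partial_k\omega_{ij},\partial_i\omega_{kj}\rangle=\tfrac12\|\nabla\omega\|^2\ge0.$$
Now apply (A.1) to each column $\omega_{\cdot j}$ and sum over $j$:
$$\|z\|^2\ge\sum_j\langle\omega_{\cdot j},H\omega_{\cdot j}\rangle\ge\|E\omega\|^2.$$
By skew-symmetry of $\omega$, we have $(Ez)_k=-\sum_i\partial_i^*(E\omega)_{ki}$. Hence
$$|\langle Ez,F\rangle|=\Big|\sum_{i,k}\langle(E\omega)_{ki},\partial_iF_k\rangle\Big|\le\|E\omega\|\,\|\nabla F\|\le\|z\|\,\|\nabla F\|.\qquad∎$$

### A.3 Construction of the Semigroup and Removal of Regularity

In the regular case the drift has bounded derivatives of all orders. For $f\in C_c^\infty$ and $s$ large, the function $u=\int_0^\infty e^{-st}P_tf\,dt$ therefore lies in $C_b^2$ and solves $(s-\mathcal L)u=f$. Integration by parts shows that it is the Lax–Milgram solution of
$$s\langle\phi,u\rangle+\langle\nabla\phi,A^T\nabla u\rangle=\langle\phi,f\rangle,\qquad\phi\in H^1(\pi).$$
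So $P_t$ is the semigroup associated with this form. Taking $\phi=1$ shows that $\pi$ is invariant.

**Approximation.** Now let $A$ and $V\in\mathcal V_S$ be arbitrary. Put $\lambda=\Lambda(A,S)$ if this is positive, and $\lambda=1$ otherwise. Define $A_k$ by
$$A_k^{-1}=\Big(1-\frac1k\Big)A^{-1}+\frac{S}{k\lambda}.$$
Then $A_k\to A$, and $A_k$ has positive definite symmetric part. If $\Lambda(A,S)>0$, convexity of $\mathbb D_\lambda$ gives $\Lambda(A_k,S)\ge\Lambda(A,S)$.

The function $U=V-\frac12x^TSx$ is convex. Let $U_k$ be its Moreau envelope $\inf_y\{U(y)+\frac k2|\cdot-y|^2\}$, mollified at scale $1/k$, and put $V_k=U_k+\frac12x^TSx$. Each pair $(A_k,V_k)$ is regular. We have $V_k\to V$ locally uniformly and, by convexity, also $\nabla V_k\to\nabla V$ locally uniformly.

The densities $\pi_k\propto e^{-V_k}$ are bounded by a common Gaussian function, so $\pi_k\to\pi$ in total variation. Each is unimodal along lines. Hence
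$$\int|\partial_iV_k|\,d\pi_k=2\int\max_{x_i}\pi_k(x)\prod_{j\ne i}dx_j$$
is bounded uniformly in $k$.

**Non-explosion.** Let $X^k$ be the corresponding diffusions. Stationarity and the integral form of the equation give
$$\mathbb P_{\pi_k}\Big(\sup_{s\le t}|X^k_s|>R\Big)\le C_t/R,$$
with $C_t$ independent of $k$. Drive $X^k$ and the maximal solution $X$ of (1.3) by the same Brownian motion, from the same initial point. By Gronwall's lemma, $X^k\to X$ uniformly on compact subintervals of the lifetime of $X$. Fatou's lemma then bounds the probability that $X$, started from $\pi$, explodes by time $t$ by $C_t/R$. As $R$ is arbitrary, this probability is zero.

**Passage to the limit.** For bounded continuous $f$, we now have $P^k_tf\to P_tf$ boundedly and $\pi$-almost everywhere. The invariance of $\pi$ and the first bound in (3.2) pass to the limit. The second bound follows by dominated convergence in $t$. Both bounds extend to $L^2_0(\pi)$ by density. ∎

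### A.4 Proof of Theorem 2

The lower bounds on $\lambda^*$ and the upper bound on $\bar\sigma^2$ follow from Theorem 1. For the others, choose coordinates with $S=I$ and write $C=A^{-1}$.

Let $\Theta$ be an orthogonal projection, and put $H_\varepsilon=\Theta+\varepsilon^{-1}(I-\Theta)\succeq I$ for $0<\varepsilon\le1$. As $\varepsilon\to0$, we have $(AH_\varepsilon)^{-1}\to\Theta C$. Therefore:

(∗) If $\zeta\ne0$ is an eigenvalue of $\Theta C\Theta$, then $AH_\varepsilon$ has an eigenvalue that tends to $1/\zeta$.

(b) Let $y\in\mathbb C^d$ be a unit vector with $y^*Cy\ne0$, and take $\Theta=yy^*$. The Hermitian matrix $H_\varepsilon$ defines a quadratic potential $\frac12(x+ix')^*H_\varepsilon(x+ix')$ in $\mathcal V_{I\oplus I}$. The doubled dynamics for this potential has drift matrix $AH_\varepsilon$, acting on $\mathbb C^d\cong\mathbb R^{2d}$. By (∗) and (2.1), the infimum of the rates is at most $\operatorname{Re}(1/y^*Cy)$. Taking the infimum over $y$ proves (b).

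(a) Let $r\ge0$ be the infimum of $\operatorname{Re}\theta$ over all real symmetric $H\succeq I$ and all eigenvalues $\theta$ of $AH$. By (2.1), it suffices to show that $r\le2\Lambda$.

Fix a unit vector $y\in\mathbb C^d$ and a real two-dimensional subspace containing $\operatorname{Re}y$ and $\operatorname{Im}y$. In a suitable orthonormal basis, the compression of $C$ to this plane is
$$\begin{pmatrix}c_1&-b\\b&c_2\end{pmatrix},\qquad c_1,c_2\ge0.$$
Apply (∗) to the two coordinate lines and to the plane. For the plane, use the trace of the inverse matrix. This gives
$$rc_1\le1,\qquad rc_2\le1,\qquad2r(c_1c_2+b^2)\le c_1+c_2,$$
where each inequality is trivial if the corresponding compression is singular.

Let $s$ and $t$ be the squared moduli of the two coordinates of $y$, so that $s+t=1$. Then $\zeta=y^*Cy$ satisfies $\operatorname{Re}\zeta=c_1s+c_2t$ and $|\operatorname{Im}\zeta|^2\le4b^2st$. Hence
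$$\begin{aligned}r|\zeta|^2&\le r(c_1s-c_2t)^2+2(c_1+c_2)st\\&\le c_1s^2+c_2t^2+2(c_1+c_2)st\ \le\ 2\operatorname{Re}\zeta.\end{aligned}$$
So $r\le2\operatorname{Re}(1/\zeta)$ whenever $\zeta\ne0$, which gives $r\le2\Lambda$. ∎

## Appendix B. Proofs of Section 4

### B.1 Proofs of Theorem 3 and Proposition 3

If $J$ is skew-symmetric with $J^2=-I$, then $(I+\mu J)^{-1}=(I-\mu J)/(1+\mu^2)$. For a unit vector $y$ this gives
$$\operatorname{Re}\frac{y^*Sy}{y^*(I+\mu J)^{-1}y}=\frac{(1+\mu^2)\,y^*Sy}{1+\mu^2|y^*Jy|^2}.\tag{B.1}$$

*Proof of Theorem 3.* The pair $(I+\mu J_0,S)$ is a direct sum of two-dimensional blocks. If $d$ is odd, there is one further block, of dimension one and with $\Lambda=\lambda_{m+1}$.

On the block spanned by $e_j$ and $e_{j+n}$, let $a$ and $b$ be the moduli of the coordinates of $y$. Then $|y^*J_0y|\le2ab\le2b$, so (B.1) is at least
$$\frac{(1+\mu^2)(\lambda_1a^2+\lambda_{m+1}b^2)}{a^2+(1+4\mu^2)b^2}\ge\min\Big\{(1+\mu^2)\lambda_1,\ \tfrac14\lambda_{m+1}\Big\}.$$
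This proves (4.2).

If $\|J\|\le\mu$, then
$$c:=e_1^T(I+J)^{-1}e_1=e_1^T(I+J^TJ)^{-1}e_1\ge\frac1{1+\mu^2}.$$
Apply (∗), in coordinates where $S=I$, with $\Theta=e_1e_1^T$. It yields quadratic potentials in $\mathcal V_S$ whose drift matrices have an eigenvalue tending to $\lambda_1/c\le(1+\mu^2)\lambda_1$. For small $\varepsilon$ this eigenvalue is real, because $\Theta C$ has only one nonzero eigenvalue, which is simple, and the matrices are real. The remaining claims now follow from (2.1), (4.2) and Theorem 1. ∎

*Proof of Proposition 3.* For a unit vector $y$, let $a=|\Theta y|$ and $b=|(I-\Theta)y|$. Then $|y^*Jy|\le\vartheta a+2b$. So (B.1) is at least
$$\frac{(1+\mu^2)(\lambda_1a^2+\lambda_{k+1}b^2)}{(1+2\mu^2\vartheta^2)a^2+(1+8\mu^2)b^2},$$
which gives the bound. Moreover, $\vartheta^2\le\sum_{i\ne j\le k}(e_j^TJe_i)^2$, and this sum is empty if $k=1$. For the random $J$, the vector $Je_i$ is uniform on the unit sphere of $e_i^\perp$, so each term has mean $1/(d-1)$. ∎

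### B.2 Proof of Theorem 4

By Theorem 2, it suffices to prove the statements about $\Lambda$.

**Upper bound.** Fix $J$ and write $\Lambda=\Lambda(I+J,S)$. The spectrum of $J$ is imaginary and symmetric about $0$. So there are orthonormal vectors $y_1,\dots,y_n\in\mathbb C^d$ with $Jy_j=i\beta_jy_j$ and $\beta_1\ge\dots\ge\beta_n\ge0$. Let $Y$ be the matrix with columns $(1+\beta_j^2)^{1/2}y_j$.

If $a\in\mathbb C^n$ is a unit vector supported on the first $k$ coordinates, then
$$(Ya)^*(I+J)^{-1}Ya=1-i\beta,\qquad\beta=\sum_j|a_j|^2\beta_j\ge\beta_k.$$
By (1.4), $a^*Y^*SYa\ge\Lambda(1+\beta_k^2)$. By the Courant–Fischer theorem, the $k$-th largest eigenvalue of $Y^*SY$ is therefore at least $\Lambda(1+\beta_k^2)$. Taking the product over $k$ and using Cauchy's interlacing theorem,
$$\Lambda^n\prod_k(1+\beta_k^2)\le\det(Y^*SY)=\det(y_j^*Sy_k)_{j,k}\prod_k(1+\beta_k^2)\le G^n\prod_k(1+\beta_k^2).$$
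Hence $\Lambda\le G$.

**Step 1 of the algorithm.** Consider a positive definite $n\times n$ matrix with determinant $G^n$. Since $G$ lies between its extreme eigenvalues, some unit vector $g_n$ has Rayleigh quotient $G$. With $g_n$ as the last basis vector, the matrix factors as
$$\begin{pmatrix}I&v\\0&1\end{pmatrix}\begin{pmatrix}S'&0\\0&G\end{pmatrix}\begin{pmatrix}I&0\\v^T&1\end{pmatrix},\qquad\det S'=G^{n-1}.$$
Induction applied to $S'$ gives the basis and the matrix $L$.

**Lower bound.** Write $\eta=(\eta_s,\eta_f)$ in the basis $e_1,\dots,e_m,g_1,\dots,g_n$. Let $Z$ be the $n\times m$ matrix with $Z_{kk}=\epsilon^k$ and all other entries zero. Then $\tilde J\eta=(-Z^T\eta_f,\,Z\eta_s)$, and the definition of $N$ gives $Z=LZ+ZN$. Consequently,
$$\eta^*\tilde J\eta=2i\operatorname{Im}\big(\eta_f^*Z\eta_s\big)=2i\operatorname{Im}\big[(L^T\eta_f)^*Z\eta_s+(Z^T\eta_f)^*N\eta_s\big].$$
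By Step 2, $\eta^*S\eta\ge G(|L^T\eta_f|^2+|N\eta_s|^2)$. The Cauchy–Schwarz inequality therefore gives
$$|\eta^*\tilde J\eta|^2\le\frac4G\,(\eta^*S\eta)\,|\tilde J\eta|^2.\tag{B.2}$$

The change of variables $x\mapsto S^{1/2}x$ turns $(I+J^{(\mu)},S)$ into $(A_\mu,I)$, where $A_\mu=S+\mu\tilde J$. By (3.1), $1/\Lambda$ is the supremum of
$$Q_\mu(\eta)=\eta^*S\eta+\frac{\mu^2|\eta^*\tilde J\eta|^2}{\eta^*S\eta}\qquad\text{over }|A_\mu\eta|=1.$$
Take any sequence $\mu\to\infty$ and any $\eta_\mu$ with $|A_\mu\eta_\mu|=1$. We have
$$\eta_\mu^*S\eta_\mu=\operatorname{Re}\eta_\mu^*A_\mu\eta_\mu\le|\eta_\mu|.\tag{B.3}$$
So $\eta_\mu$ and $\mu\tilde J\eta_\mu$ are bounded, and along a subsequence $\eta_\mu\to\eta\in\ker\tilde J$. There are two cases.

- If $\eta=0$, then $|\mu\tilde J\eta_\mu|\to1$, and (B.2) gives $\limsup Q_\mu(\eta_\mu)\le4/G$.
- If $\eta\ne0$, then $d$ is odd and $\eta=tg_n$ for some $t\neq0$. Here $\mu\eta_\mu^*\tilde J\eta_\mu=(\eta_\mu-\eta)^*\mu\tilde J\eta_\mu\to0$, so $Q_\mu(\eta_\mu)\to G|t|^2$. By (B.3), $G|t|^2\le|t|$, and the limit is at most $1/G$.

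Thus $\limsup_{\mu\to\infty}1/\Lambda\le4/G$. ∎

## Appendix C. Proof of Theorem 5

(a) We have
$$A^{-1}=\begin{pmatrix}\gamma I+\nu J_2&I\\-I&0\end{pmatrix}.$$
For $y=(a,b)$, put $\zeta=y^*A^{-1}y$ and $\rho=\lambda_1|a|^2+|b|^2\le y^*(S\oplus I)y$. Then $\operatorname{Re}\zeta=\gamma|a|^2$ and
$$|\operatorname{Im}\zeta|\le|a|\big(|\nu||a|+2|b|\big)\le|a|\big((\nu^2/\lambda_1+4)\rho\big)^{1/2}.$$
It follows that
$$|\zeta|^2\le\frac{\gamma^2+\nu^2+4\lambda_1}{\gamma\lambda_1}\,\rho\operatorname{Re}\zeta,$$
and Theorem 1 applies.

(b) Take $V(q)=\frac h2|q|^2$ with $h\to\infty$, and let $H=hI\oplus I$. The matrix $AH/h$ converges to a matrix whose nonzero eigenvalues are those of $\mu J_1$. So $AH$ has an eigenvalue $\theta$ with $|\theta|\ge ch$, for some $c>0$ and all large $h$.

Let $(a,b)$ be a corresponding eigenvector. The second block row reads $(\theta-\Gamma-\nu J_2)b=ha$, so $|b|\le C|a|$. Pairing the eigenvalue equation with $H(a,b)$ gives
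$$(h|a|^2+|b|^2)\operatorname{Re}\theta=b^*\Gamma b.$$
Hence $\operatorname{Re}\theta=O(1/h)$, and we conclude by (2.1).

(c) We work in the eigenbasis of $S$ and set
$$\delta=\sqrt{\frac{\lambda_{m+1}}{8K}},\qquad\omega=\frac\delta{4\sqrt K},\qquad\Gamma=\operatorname{diag}\Big(\frac{\max\{\lambda_j,\lambda_{m+1}\}}\delta\Big),\qquad J_1=\omega S^{-1/2}J_0S^{-1/2}.$$
Then $\Gamma\succeq8K\delta I$. The diagonal matrix $\Delta=S\Gamma^{-1}$ has entries $\Delta_j\in(0,\delta]$, with $\Delta_j=\delta$ for $j>m$.

For two solutions $(q,p)$ and $(q',p')$ driven by the same noise, put
$$x=S^{1/2}(q-q'),\qquad r=S^{1/2}\Gamma^{-1}(p-p'),\qquad g=S^{-1/2}\big(\nabla V(q)-\nabla V(q')\big).$$
The Hessian bounds give $|x|^2\le x\cdot g$ and $|g|^2\le K\,x\cdot g$. The equations of motion become
$$\frac d{dt}(x+r)=-(\Delta+\omega J_0)g,\qquad\frac{dr}{dt}=-\Delta g-\Gamma r.$$

Define a block diagonal matrix $R\succ0$ as follows. On the span of $(e_{j+n},e_j)$, for $j\le m$, let
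$$R=\frac1{\delta\Delta_j+\omega^2}\begin{pmatrix}\Delta_j+2\omega^2/\delta&\omega\\\omega&\delta\end{pmatrix},\qquad\text{so that}\qquad R(\Delta+\omega J_0)=\begin{pmatrix}1&2\omega/\delta\\0&1\end{pmatrix}.$$
If $d$ is odd, let $R=1/\delta$ on the remaining direction. Then $\|R(\Delta+\omega J_0)-I\|\le1/(2\sqrt K)$ and $\|R\|\le3\delta/\omega^2=48K/\delta$.

The function $\Phi=(x+r)^TR(x+r)+|r|^2/\delta$ satisfies
$$\frac12\frac{d\Phi}{dt}\le-\frac12x\cdot g+\frac52|r||g|-8K|r|^2\le-\frac14|x|^2-|r|^2.$$
Here we used $\frac52|r||g|\le\frac14x\cdot g+\frac{25}4K|r|^2$. Moreover,
$$\Phi\le\frac{241K}\delta\Big(\frac14|x|^2+|r|^2\Big).$$
So $\sqrt\Phi$ decays at rate $\kappa=\delta/(241K)\ge\sqrt{\lambda_{m+1}}/(700K^{3/2})$.

Since $\sqrt\Phi$ is a norm on phase space, $|\nabla P_tf|\le Ce^{-\kappa t}P_t|\nabla f|$ for smooth Lipschitz $f$. By the Poincaré inequality and density, $\|P_tf\|\le C'e^{-\kappa t}\|f\|_{H^1}$ for all $f\in H^1$ with mean zero. For smooth $V$ with bounded Hessian, the semigroup of (1.2) satisfies $\|P_1f\|_{H^1}\le C''\|f\|$; see [DNP17, Appendix B], which is based on [Vil09, Theorem A.12]. Combining the two estimates gives $\lambda^*\ge\kappa$. ∎
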